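\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.3cm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newcommand{\vr}{\varrho}
\newcommand{\vu}{\mathbf u}
\newcommand{\uB}{\mathbf u_B}
\newcommand{\vv}{\mathbf v}
\newcommand{\vw}{\mathbf w}
\newcommand{\vz}{\mathbf z}
\newcommand{\vn}{\mathbf n}
\newcommand{\vm}{\mathbf m}
\newcommand{\vg}{\mathbf g}
\newcommand{\vU}{\mathbf U}
\newcommand{\bS}{\mathbb S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\ep}{\varepsilon}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\Ov}{\overline}
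\newcommand{\les}{\lesssim}

\title{On time periodic motion of an isentropic viscous fluid\\ with large inflow and outflow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the compressible Navier--Stokes system in a bounded domain with time periodic inflow/outflow data of arbitrary size. The pressure is $p=a\vr^\gamma$, with $\gamma$ above a large threshold that depends only on the ratio of the viscosity coefficients. We prove that a time periodic weak solution exists as soon as the boundary velocity points outwards at one point of the outer boundary at one instant. Neither a hard sphere barrier nor a flux condition is imposed. If the boundary is connected and some mass enters, this outflow condition is also necessary.
\end{abstract}

\section{Introduction}

A viscous fluid can move periodically only if it gets rid, in each period, of the energy it receives. For compressible fluids and large data, this balance was exploited in \cite{FMPS} for a periodic volume force. Heat conducting fluids were treated in \cite{FMNP}, boundary heating in \cite{FGS}, and sliding walls in \cite{FK}. In these works the boundary is impermeable, so the total mass is a given constant.

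Much less is known for open systems. Feireisl and Novotn\'y \cite{FN} constructed stationary solutions with large inflow and outflow, and Abbatiello and Feireisl \cite{AF} constructed time periodic ones. Both papers use a hard sphere pressure, which blows up at a finite density. So do the result on absorbing sets \cite{BFN}, where the isentropic case is described as largely open, and the recent paper \cite{MNPTW}. Our aim is to remove this hypothesis from the periodic problem.

The density $\vr$ and the velocity $\vu$ obey the \emph{Navier--Stokes system}
\begin{gather}
\partial_t\vr+\Div(\vr\vu)=0,\qquad
\partial_t(\vr\vu)+\Div(\vr\vu\otimes\vu)+\nabla p(\vr)=\Div\bS(\nabla\vu)+\vr\vg, \label{I1}\\
\bS(\nabla\vu)=\mu\Big(\nabla\vu+\nabla^t\vu-\frac2N\Div\vu\,\mathbb I\Big)+\eta\Div\vu\,\mathbb I,\qquad p(\vr)=a\vr^\gamma, \label{I2}
\end{gather}
in a bounded domain $\Omega\subset\mathbb R^N$, where $\mu,a>0$ and $\eta\ge0$. Time runs over the circle $\cT=\mathbb R/T\mathbb Z$. The boundary conditions are
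\begin{equation}\label{I3}
\vu=\uB\ \text{ on }\Gamma=\cT\times\partial\Omega,\qquad \vr=\vr_B\ \text{ on }\Gamma_{\rm in}=\{(t,x)\in\Gamma:\ \uB\cdot\vn<0\},
\end{equation}
where $\vn$ is the outer normal. We put $\Gamma_{\rm out}=\Gamma\setminus\Gamma_{\rm in}$.

The energy balance contains the source terms
\[
-\int_\Omega\vr(\vu-\uB)\cdot\nabla\uB\cdot(\vu-\uB)\,{\rm d}x-\int_\Omega p(\vr)\Div\uB\,{\rm d}x .
\]
In \cite{AF} they are controlled by two assumptions. First, $p(\vr)\gtrsim(\Ov\vr-\vr)^{-\beta}$ near a maximal density $\Ov\vr$, with $\beta\ge3$. Second, $\uB$ is the sum of a curl and a field whose symmetric gradient is non--negative and has positive trace on an open set. In particular, the net volume flux is positive at all times. Without these assumptions both terms are as large as the energy, and viscosity does not dominate them.

We use a different mechanism. Suppose the energy $Q$ is very large, so that the typical density is $R=Q^{1/\gamma}$. The work done at the inlet is of order $Q$. However, the incoming fluid is compressed from $\vr_B$ to $R$ in a layer of thickness about $1/Q$, and this consumes almost all of that work. We prove that only the enthalpy flux, of order $Q/R$, reaches the interior. This is exactly the bound that keeps the rescaled velocity in $W^{1,2}$ as $Q\to\infty$. The limit solves the compressible Euler system and vanishes on the boundary. Its pressure is constant along each boundary component and zero at the outlet, which contradicts the virial identity.

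Passing to an Euler limit goes back to Leray \cite{Le}, and the constancy of the boundary pressure is familiar for steady incompressible flows, see Amick \cite{Am}. The use of a local energy inequality on cells of small energy is modelled on Caffarelli, Kohn and Nirenberg \cite{CKN}. Our approximation scheme adapts those of \cite{CJN,AF}.

Section \ref{R} contains the hypotheses and the main result. The approximate problem is introduced in Section \ref{A} and solved in Section \ref{F}. Section \ref{U} collects the pressure estimates, and Section \ref{B} treats the boundary layer. The proof is completed in Section \ref{L}. Its limitations are discussed in Section \ref{C}.

\section{Principal hypotheses and the main result}\label{R}

Let $\Omega\subset\mathbb R^N$, $N=2,3$, be a bounded domain of class $C^3$. Its \emph{outer boundary} $\Gamma_0$ is the boundary of the unbounded component of $\mathbb R^N\setminus\Ov\Omega$. We assume
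\begin{equation}\label{R1}
\uB\in C^2(\cT\times\Ov\Omega;\mathbb R^N),\qquad 0\le\vr_B\in C^1(\cT\times\Ov\Omega),\qquad \vg\in L^\infty(\cT\times\Omega;\mathbb R^N).
\end{equation}
The symbol $\iint$ denotes the integral over $\cT\times\Omega$, or over the part of it indicated in the subscript. We write $P=p/(\gamma-1)$ and $\vz=\vu-\uB$.

\subsection{Weak solution}

We use the concept of solution of \cite{AF}, with the integrability appropriate to \eqref{I2}.

\begin{Definition}[Weak solution]\label{D}
A pair $[\vr,\vu]$ is a time periodic weak solution of \eqref{I1}--\eqref{I3} if the following holds.
\begin{itemize}
\item {\bf Regularity class.} $0\le\vr\in C_{\rm weak}(\cT;L^\gamma(\Omega))$, $\vz\in L^2(\cT;W^{1,2}_0(\Omega))$, $\vr|\vu|^2\in L^\infty(\cT;L^1(\Omega))$, and $\vr\vu\in C_{\rm weak}(\cT;L^{2\gamma/(\gamma+1)}(\Omega))$. There is a boundary density $0\le\vr_\Gamma\in L^\gamma(\Gamma;|\uB\cdot\vn|\,{\rm d}\sigma{\rm d}t)$ with $\vr_\Gamma=\vr_B$ on $\Gamma_{\rm in}$.
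\item {\bf Equation of continuity.} For all $\varphi\in C^1(\cT\times\Ov\Omega)$,
\begin{equation}\label{R2}
\iint\vr(\partial_t\varphi+\vu\cdot\nabla\varphi)=\int_\Gamma\varphi\vr_\Gamma\,\uB\cdot\vn .
\end{equation}
\item {\bf Momentum equation.} The second equation in \eqref{I1} holds in $\mathcal D'(\cT\times\Omega)$.
\item {\bf Energy balance.} For all $0\le\psi\in C^1(\cT)$,
\begin{multline}\label{R3}
-\iint\psi'\Big(\frac12\vr|\vz|^2+P\Big)+\int_\Gamma\psi P(\vr_\Gamma)\uB\cdot\vn+\iint\psi\,\bS(\nabla\vu):\nabla\vz\\
\le\iint\psi\Big[\vr(\vg-\partial_t\uB-\vu\cdot\nabla\uB)\cdot\vz-p\Div\uB\Big].
\end{multline}
\end{itemize}
\end{Definition}

\subsection{Main result}

\begin{Theorem}[Existence of a time periodic solution]\label{T}
There is an absolute constant $c_0$ with the following property. Let $\gamma\ge c_0(1+\eta/\mu)$, let the data satisfy \eqref{R1}, and suppose that
\begin{equation}\label{R4}
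\uB(t_0,x_0)\cdot\vn(x_0)>0\quad\text{for some }t_0\in\cT,\ x_0\in\Gamma_0 .
\end{equation}
Then \eqref{I1}--\eqref{I3} has a time periodic weak solution.
\end{Theorem}

The threshold does not depend on the domain, the period, the data or the size of the viscosity. The net flux may be negative at all times, and the fluxes through the inner boundary components are arbitrary.

\begin{Corollary}
Let $\gamma\ge c_0(1+\eta/\mu)$ and assume \eqref{R1}. Suppose that $\partial\Omega$ is connected and $\vr_B\not\equiv0$ on $\Gamma_{\rm in}$. Then a time periodic weak solution exists if and only if \eqref{R4} holds.
\end{Corollary}

Necessity follows from \eqref{R2} with $\varphi=1$.

\subsection{Conventions}

Throughout, $\gamma\ge100$. Rescaling the density, we take $a=1$; this preserves $\eta/\mu$. The stress is only paired with gradients of fields vanishing on $\partial\Omega$. We may therefore replace it by
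\[
\bS(\nabla\vu)=\mu\nabla\vu+\xi\Div\vu\,\mathbb I,\qquad \xi=\eta+\mu(1-2/N)\ge0 .
\]
Let $d(x)={\rm dist}(x,\partial\Omega)$. Near $\partial\Omega$ we set $\vn=-\nabla d$ and denote by $y(x)$ the nearest boundary point. Fix $s_0>0$ so small that $d$ and $y$ are $C^2$ for $d<100s_0$ and $\partial\Omega$ is nearly flat at this scale. The numbers $2^{-i}s_0$, $i\ge0$, are called \emph{dyadic}, and $\Sigma_s=\{s<d<2s\}$.

We fix a smooth non--decreasing $\kappa$ with $\kappa=0$ on $(-\infty,1]$ and $\kappa=1$ on $[2,\infty)$. We also use truncations $T_\Lambda(r)=\Lambda T_1(r/\Lambda)$, where $T_1$ is smooth, concave, equal to $r$ for $r\le1$, and constant for $r\ge3$.

The constants in $\les$ and the constants $C,c$ may depend on $\Omega,T,\gamma,\mu,\eta$ and the data. The symbol $C_0$ denotes absolute constants.

\section{Approximation scheme}\label{A}

Put $k=2\gamma$. The scheme contains an artificial diffusion $\ep>0$, a small regularization parameter $\delta>0$, and a constant damping rate $\lambda\ge0$. The damping will be switched on only for solutions of large energy.

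\subsection{Approximate equation of continuity}

We consider
\begin{equation}\label{A1}
\partial_t\vr+\Div\vm+\lambda\vr=0,\qquad \vm=\vr\vu-\ep\nabla\vr,\qquad \vm\cdot\vn=\vr_\Gamma\,\uB\cdot\vn\ \text{ on }\Gamma,
\end{equation}
with $\vr_\Gamma=\vr_B$ on $\Gamma_{\rm in}$ and $\vr_\Gamma=\vr$ on $\Gamma_{\rm out}$. This is the Robin condition of \cite{CJN,AF}. For $\ep=0$ it is understood as in \eqref{R2}.

\subsection{Approximate momentum equation}

The momentum equation is replaced by
\begin{equation}\label{A2}
\partial_t(\vr\vu+\delta\vz)+\Div(\vu\otimes\vm)+\lambda\vr\vu+\delta|\vz|^{k-2}\vz+\nabla p=\Div\bS(\nabla\vu)+\vr\vg ,
\end{equation}
with $\vz=0$ on $\Gamma$. Let $\vU\in C^2(\cT\times\Ov\Omega)$ be any extension of $\uB|_\Gamma$, and let $\vv=\vu-\vU$. By \eqref{A1}, equation \eqref{A2} is equivalent to
\begin{gather}
\partial_t((\vr+\delta)\vv)+\Div(\vv\otimes\vm)+\lambda\vr\vv=\Div\bS(\nabla\vu)-\nabla p-\mathbf f_U+\ep\nabla\vr\cdot\nabla\vU,\label{A3}\\
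\mathbf f_U=\vr(\partial_t\vU+\vu\cdot\nabla\vU-\vg)+\delta\partial_t(\vU-\uB)+\delta|\vz|^{k-2}\vz .\notag
\end{gather}
At the Galerkin level, $\vz$ ranges in the space $X_n$ spanned by the first $n$ elements of a complete system in $C_c^\infty(\Omega;\mathbb R^N)$, and \eqref{A2} is tested on $X_n$.

\subsection{Approximate energy inequality}

Let $0\le\zeta\in C^1(\cT\times\Ov\Omega)$. Test \eqref{A1} with $\zeta P'(\vr)$ and use the convexity of $P$ on $\Gamma_{\rm in}$:
\begin{multline}\label{A4}
\iint\Big[P(\partial_t\zeta+\vu\cdot\nabla\zeta)+p\vv\cdot\nabla\zeta+\zeta(\vv\cdot\nabla p-p\Div\vU-\lambda P)\Big]-\int_\Gamma\zeta P(\vr_\Gamma)\uB\cdot\vn\\
\ge\ep\iint\big[\zeta P''|\nabla\vr|^2+\nabla P\cdot\nabla\zeta\big].
\end{multline}
Define $\cE=\frac12(\vr+\delta)|\vv|^2+P$, $\mathbf q=(\frac12\vr|\vv|^2+P)\vu+p\vv-\vv\cdot\bS(\nabla\vu)$, and
\begin{align*}
\cF[\zeta](t)={}&\int_\Omega\big[\cE\partial_t\zeta+\mathbf q\cdot\nabla\zeta\big]-\int_{\partial\Omega}\zeta P(\vr_\Gamma)\uB\cdot\vn\\
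&-\int_\Omega\zeta\Big[\bS(\nabla\vu):\nabla\vv+p\Div\vU+\mathbf f_U\cdot\vv+\lambda\big(\tfrac12\vr|\vv|^2+P\big)\Big].
\end{align*}
Whenever $\zeta\vv$ is an admissible test function in \eqref{A3}, adding \eqref{A4} gives
\begin{equation}\label{A5}
\int_\cT\cF[\zeta]\ge\ep\iint\Big[\zeta P''|\nabla\vr|^2+\big(\nabla P+\tfrac12|\vv|^2\nabla\vr\big)\cdot\nabla\zeta-\zeta\nabla\vr\cdot\nabla\vU\cdot\vv\Big].
\end{equation}
At the Galerkin level we may take $\vU=\uB$ and $\zeta=\zeta(t)$, and integrate the last term by parts. For $E=\int_\Omega[\frac12(\vr+\delta)|\vz|^2+P]$ this yields
\begin{equation}\label{A6}
E'+\lambda E+\int_\Omega\Big[\frac\mu4|\nabla\vz|^2+\delta|\vz|^k+\ep P''|\nabla\vr|^2\Big]+\int_{\Gamma_{\rm out}(t)}P(\vr)\uB\cdot\vn\le C_1(E+1).
\end{equation}
Here $C_1$ depends only on the data, $0\le\lambda\le2C_1$, and $\delta$ is small enough for viscosity to absorb $\lambda\delta\|\vz\|_2^2$.

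\section{First approximation level}\label{F}

\begin{Proposition}\label{PF}
There is $c_1>0$ such that, for all large $Q$ and all $0<\delta\le Q^{-10k}$, there are $\lambda\in[0,2C_1]$ and a time periodic weak solution of \eqref{A1}, \eqref{A2} with $\ep=0$ having the following properties:
\begin{gather}
E\le Q,\qquad \iint\big[|\nabla\vu|^2+\delta|\vz|^k\big]+\int_{\Gamma_{\rm out}}P(\vr_\Gamma)\uB\cdot\vn\les Q,\qquad \vr\in L^{\gamma+1}(\cT\times\Omega);\label{F1}\\
\int_\cT\cF[\zeta]\ge0\quad\text{for every extension }\vU\text{ and every }0\le\zeta\in C^1(\cT\times\Ov\Omega);\label{F2}\\
\lambda=0,\qquad\text{or}\qquad E\ge c_1Q\ \text{ a.e. in }\cT.\label{F3}
\end{gather}
\end{Proposition}

The proof occupies this section.

\subsection{Time periodic approximations}

Define $M$ by $Q=e^{2C_1T}(M+3)$. For initial data $0\le\vr_0\in L^\gamma(\Omega)$, $\vz_0\in X_n$ with energy $E_0$, set
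\[
\lambda=2C_1\min\{1,(E_0-M)^+\}.
\]
The Galerkin problem couples a linear parabolic equation with a system of ODEs. The usual contraction argument (cf. \cite[Section 4]{CJN}) and \eqref{A6} give a unique global solution, with $\vr\ge0$, which depends continuously on the initial data.

By \eqref{A6}, $E(T)\le E_0$ if $E_0\ge M+1$, and $E(T)\le e^{C_1T}(M+2)$ otherwise. So the period map preserves the set $\{E_0\le e^{C_1T}(M+2)\}$. Use as variables $\vr_0$ and the projection $\mathbf M$ of $(\vr_0+\delta)\vz_0$ onto $X_n$. The set is then closed and convex, because the kinetic energy equals
\[
\sup_{\vw\in X_n}\int_\Omega\Big[\mathbf M\cdot\vw-\frac12(\vr_0+\delta)|\vw|^2\Big].
\]
The period map is compact by parabolic smoothing, and Schauder's theorem gives a periodic solution. It satisfies $E\le Q$. If $\lambda>0$, then $E(T)=E_0>M$, so $E(t)+1\ge e^{-C_1T}M$ for all $t$. This is \eqref{F3}. The alternative \eqref{F3} survives the two limits below, since $E$ converges there weakly in $L^1(\cT)$.

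\subsection{Limit $n\to\infty$}

Testing \eqref{A1} with $\vr$ bounds $\sqrt\ep\nabla\vr$ in $L^2$, uniformly in $n$ and $\ep$. For fixed $\ep$, \eqref{A6} bounds $p$ in $L^{5/3}$ and $\nabla p$ in $L^{5/4}$. By the Aubin--Lions lemma, a subsequence of $\vr_n$ converges in $L^2$, together with its traces.

By the equations, $\vr_n$ and $(\vr_n+\delta)\vz_n$ converge in $C_{\rm weak}(\cT;L^{3/2}(\Omega))$, and hence in $L^2(\cT;W^{-1,2})$. It follows that $\iint(\vr_n+\delta)|\vz_n-\vz|^2\to0$, so
\begin{equation}\label{F4}
\vz_n\to\vz\quad\text{in }L^r(\cT\times\Omega)\text{ for all }r<k .
\end{equation}
We can thus pass to the limit in \eqref{A1}, \eqref{A2} and \eqref{A4}.

Next we justify \eqref{A5} for the limit. Since $\vr\vu\in L^3(\cT\times\Omega)$ and $\vr_\Gamma\uB\cdot\vn\in L^3(\Gamma)$, the function $\vr$ solves a Neumann heat equation with right--hand side in $L^3(\cT;(W^{1,3/2}(\Omega))^*)$. Maximal regularity holds in this space, by duality and interpolation from the $L^r$ theory \cite{DHP}. Hence $\nabla\vr,\vm\in L^3$. Consequently $\vv\otimes\vm\in L^2$, and the right--hand side of \eqref{A3} lies in $L^2(\cT;W^{-1,2})+L^{k'}$.

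Let $A=\vr+\delta$, and let the superscript $h$ denote the time shift by $h$. Average \eqref{A3} and \eqref{A1} over $(t,t+h)$, test them with $\zeta(\vv^h+\vv)/2$ and $\zeta\vv^h\cdot\vv/2$ respectively, and subtract. Since
\[
(A^h\vv^h-A\vv)\cdot(\vv^h+\vv)-(A^h-A)\vv^h\cdot\vv=A^h|\vv^h|^2-A|\vv|^2,
\]
the limit $h\to0$ is the kinetic energy balance with weight $\zeta$. This proves \eqref{A5}.

\subsection{Limit $\ep\to0$}\label{Feps}

By \eqref{A1}, $\partial_t\vr$ is bounded in $L^2(\cT;(W^{1,2}(\Omega))^*)$. The Bogovskii operator of $\Omega$ maps the zero mean elements of $(W^{1,2})^*$ boundedly to $L^2$, see \cite{GHH}. Testing \eqref{A2} with this operator applied to $\vr-|\Omega|^{-1}\int_\Omega\vr$ therefore bounds $\vr$ in $L^{\gamma+1}(\cT\times\Omega)$. The convergence \eqref{F4} holds as before.

It remains to prove that the densities converge strongly. We give an argument that will be used again for $\delta\to0$. Bars denote weak limits. We rely on the effective flux identity of Lions \cite{Li}, see also \cite[Chapter 7]{NS}. For a sequence of solutions with bounded energy, with $\vu$ bounded in $L^2W^{1,2}_{\rm loc}$ and $\vr$ bounded in $L^{\gamma+1}_{\rm loc}$, it reads
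\begin{equation}\label{F5}
\Ov{p\vr}-\Ov p\,\vr=(\mu+\xi)\big(\Ov{\vr\Div\vu}-\vr\Div\vu\big).
\end{equation}
It is obtained with the test functions $\phi\nabla\Delta^{-1}[\phi\vr]$, $\phi\in C_c^\infty$, which converge uniformly. Our additional terms do not affect it. Those containing $\ep\nabla\vr$ tend to zero. The damping and the friction are paired with the test function itself. The term $\delta\vz$ converges strongly in $L^2$ and is paired with its time derivative, which is bounded in $L^2$. The left--hand side of \eqref{F5} is non--negative, and it vanishes only if the densities converge strongly.

Testing \eqref{A1} with $2\varphi(\vr-\vr_B)$ produces the boundary term $\int_\Gamma\varphi(\vr-\vr_B)^2|\uB\cdot\vn|$, which has a good sign. So in the limit, for all Lipschitz $\varphi\ge0$ on $\cT\times\Ov\Omega$,
\begin{equation}\label{F6}
\iint\Big[\Ov{(\vr-\vr_B)^2}\,(\partial_t\varphi+\vu\cdot\nabla\varphi)+F\varphi\Big]\ge0,\qquad \|F\|_{L^{3/2}}\le C(Q).
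\end{equation}
Here $F$ is a weak limit of $C(1+\vr^2)(1+|\vu|+|\nabla\vu|)$. Let $u_-=\max\{-\uB\cdot\vn,0\}$ and take $\varphi=u_-(1-\kappa(d/s))$. As $\vz/d\in L^2$ by Hardy's inequality, we get
\begin{equation}\label{F7}
\frac1s\iint\kappa'(d/s)\,\Ov{(\vr-\vr_B)^2}\,u_-^2\to0\quad\text{as }s\to0 .
\end{equation}
Let $\mathfrak d=\Ov{\vr\log\vr}-\vr\log\vr\ge0$. Jensen's inequality and $\log(1+r^2)\le r$ give
\[
\mathfrak d\le\vr\log\big(\Ov{\vr^2}/\vr^2\big)\le\big(\Ov{\vr^2}-\vr^2\big)^{1/2}\le\Big(\Ov{(\vr-\vr_B)^2}\Big)^{1/2}.
\]
The limit density is renormalized in the interior \cite{DL}, so
\[
\partial_t\mathfrak d+\Div(\mathfrak d\vu)+\Ov{\vr\Div\vu}-\vr\Div\vu\le0\quad\text{in }\mathcal D'(\cT\times\Omega).
\]
Test this with $\kappa(d/s)$. By Hardy's inequality, the Cauchy--Schwarz inequality and \eqref{F7},
\[
\iint\kappa(d/s)\big(\Ov{\vr\Div\vu}-\vr\Div\vu\big)\le\frac1s\iint\kappa'(d/s)\,\mathfrak d\,u_-+o(1)\to0 .
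\]
Thus both sides of \eqref{F5} vanish, and the densities converge strongly.

Since $k>\gamma+1$, the products $p|\vu|$ and $\vr|\vu|^3$ are equi--integrable. We define $\vr_\Gamma$ on $\Gamma_{\rm out}$ as the weak limit of the traces. The first term on the right of \eqref{A5} is non--negative and the others tend to zero. So \eqref{F2} follows from \eqref{F4} and lower semicontinuity. Proposition \ref{PF} is proved.

\section{Uniform bounds}\label{U}

In Sections \ref{U} and \ref{B}, $[\vr,\vu]$ is a solution from Proposition \ref{PF} and $R=Q^{1/\gamma}$. All constants are independent of $Q$, $\delta$ and $\lambda$. We write the proofs for $N=3$. For $N=2$ they apply to the solution extended to $\Omega\times(\mathbb R/\mathbb Z)$ independently of $x_3$, with the same $\mu$ and $\xi$.

\subsection{Energy bounds}

From now on we use the extensions
\[
\vU_s=(1-\kappa(d/s))\uB,\qquad \vU=\vU_{1/Q},\qquad \vv=\vu-\vU .
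\]
Put $Y=1+|\nabla\vu|+|\nabla\vv|+|\vv|/d$. By \eqref{F1} and Hardy's inequality,
\begin{equation}\label{U1}
\|\vr(t)\|_{\gamma}\les R,\qquad \int_\Omega\vr|\vu|^2(t)\les Q,\qquad \mathcal D(s):=\iint_{d>s/4}Y^2\les Q .
\end{equation}
Test \eqref{A2} with $\min\{d/s,1\}(1-\kappa(d/s_0))\nabla d$. The large part of the convective term is $s^{-1}\vr(\vu\cdot\vn)^2$, which has the same sign as the pressure term. We get $s^{-1}\iint_{d<s}p\les Q+(Q/s)^{1/2}$, that is,
\begin{equation}\label{U2}
\iint_{d<s}p\les sQ\qquad\text{for }s\ge1/Q .
\end{equation}

Given $L\le4s_0$, choose a maximal $L$--separated set $\{y_j\}\subset\partial\Omega$. It has $O(L^{-2})$ elements, and the overlap of the sets $B_j=B(y_j,5L)\cap\Omega$ is at most $C_0$. For $0<s\le L/2$ define the \emph{cells} and cut--off functions
\[
O_{j,s}=B_j\cap\{d>s/2\},\qquad \phi_{j,s}=\big(1-\kappa(|x-y_j|/L-2)\big)\kappa(d/s).
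\]
Thus $\phi_{j,s}=1$ on $B(y_j,3L)\cap\{d\ge2s\}$. Each cell is star--shaped with respect to the ball $B(y_j-2L\vn(y_j),L/2)$. If $O$ is a cell or one of the sets $B_j$, put $Y_O(t)=\|Y\|_{L^2(O)}+L^{1/2}$. The Sobolev and H\"older inequalities give
\begin{equation}\label{U3}
\|\vu\|_{L^6(O)}+\|\vv\|_{L^6(O)}+\|\vz\|_{L^6(O)}\les Y_O,\qquad \|\vr\|_{L^r(O)}\les RL^{3/r-3/\gamma}\quad(r\le\gamma).
\end{equation}
Taking $L=4s$ and summing over the cells, we obtain
\begin{equation}\label{U4}
\iint_{\Sigma_s}\vr(|\vu|^2+|\vv|^2)\les Rs^{2-3/\gamma}\big(\mathcal D(s)+1/s\big).
\end{equation}
Summing over the scales, we obtain
\begin{equation}\label{U5}
\iint_{d<s}\vr(|\vu|^2+|\vv|^2)\les Rs^{2-3/\gamma}Q\qquad\text{for }s\ge1/Q .
\end{equation}

\subsection{Pressure estimates, I}

On a cell $O$, let $\cB$ be given by Bogovskii's formula, see \cite[Section III.3]{Ga} and \cite{GHH}. It preserves compact support, $\Div\cB f=f$ if $\int f=0$, and its kernel is bounded by $C|x-y|^{-2}$. It is bounded from $L^r$ to $W^{1,r}_0$ for $1<r<\infty$, and
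\[
\|\nabla\cB f\|_2\le C_0\|f\|_2,\qquad \|\cB\Div\mathbf h\|_r\les\|\mathbf h\|_r\quad\text{for compactly supported }\mathbf h .
\]
We write $\langle b\rangle_\phi=\int\phi b/\int\phi$.

\begin{Lemma}\label{L1}
Let $\phi\in C^1_c(O)$, $0\le\phi\le1$. Let $b=b(\vr)\ge0$ be $C^1$, non--decreasing, and constant for large $\vr$. Put $f=\phi(b-\langle b\rangle_\phi)$ and
\begin{gather*}
J=\int_O pf=\frac1{2\int\phi}\int_O\int_O\phi(x)\phi(y)\big(p(x)-p(y)\big)\big(b(x)-b(y)\big)\,{\rm d}x\,{\rm d}y\ge0,\\
\mathcal R=\|\sqrt\phi\,(b+\vr b')\|_2\,Y_O+\|b\,\vu\cdot\nabla\phi\|_1 .
\end{gather*}
Then $|\frac{\rm d}{{\rm d}t}\int\phi b|\les\mathcal R$, and for $G\in W^{1,2}(\cT)$ with $0\le G\le1$,
\begin{multline}\label{U6}
\int_\cT GJ\le C_0(\mu+\eta)\int_\cT G\|\nabla\vu\|_{L^2(O)}\|f\|_2\\
+CRL^{\frac12-\frac3\gamma}\int_\cT Y_O\big(G\mathcal R+|G'|\,\|\phi b\|_1\big)+\Xi .
\end{multline}
If $b\le Hp^a$ with $a\in\{\frac14,\frac13\}$, the sum of the terms $\Xi$ over all $j$ is $\les HQ^{-8}L^{1-3a+3/k}$.
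\end{Lemma}

\begin{proof}
The renormalized equation of continuity reads
\[
\partial_t(\phi b)+\Div(\phi b\vu)=b\,\vu\cdot\nabla\phi+\phi(b-\vr b')\Div\vu-\lambda\phi\vr b' .
\]
This gives the first claim, and shows that $\partial_tf=-\Div(\phi b\vu)+f_1$ with $\|f_1\|_1\les\mathcal R$. The kernel bound gives $\|\cB f_1\|_{4/3}\les L^{1/4}\|f_1\|_1$, and $\|\phi b\vu\|_{4/3}\le\|\phi b\|_2\|\vu\|_4$. Hence
\[
\|\partial_t\cB f\|_{4/3}\les L^{1/4}\mathcal R,\qquad \|\cB f\|_{4/3}\les L^{1/4}\|\phi b\|_1\les L^{1/4}\mathcal R .
\]
Test \eqref{A2} with $G\cB f$, which is admissible by mollification. By \eqref{U3},
\[
\|\vr\|_4+\|\vr\vu\|_4+\delta\|\vz\|_4\les RL^{\frac14-\frac3\gamma}Y_O,\qquad \|\vr|\vu|^2\|_2\les RL^{\frac12-\frac3\gamma}Y_O^2 .
\]
Since $\|f\|_2\le2\|\sqrt\phi\,b\|_2$, we obtain \eqref{U6} with $\Xi=\delta\iint|\vz|^{k-1}|\cB f|$. Finally, Young's inequality for convolutions gives $\|\cB f\|_k\les HL^{1-3a+3/k}(\int_Op)^a$. The last claim follows from H\"older's inequality, \eqref{F1} and $\delta^{1/k}\le Q^{-10}$.
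\end{proof}

The same proof works when $O$ is an interior ball of radius $s_0/2$.

\subsection{Pressure estimates, II}

\begin{Lemma}\label{L2}
Let $a\in\{\frac14,\frac13\}$ and
\[
X(s)=Rs^{1-3a-3/\gamma}Q^a\mathcal D(s)+(Q/s)^{\frac{1+a}2}+Q^{-8}s^{3/k-3a}.
\]
Then, with $s$ and $s'$ dyadic,
\begin{equation}\label{U7}
\iint_{d>s_0}p^{1+a}+\int_\cT\sup_{s'\ge s}\frac1{s'}\int_{\Sigma_{s'}}p^{1+a}\les Q^{1+a}+\Big(\sum_{s'\ge s}X(s')^{1/2}\Big)^2 .
\end{equation}
\end{Lemma}

\begin{proof}
Apply Lemma \ref{L1} with $L=4s$, $\phi=\phi_{j,s/2}$, $G=1$ and $b=T_n(p)^a$. Let $F=T_n(p)^{(1+a)/2}$. For any two points,
\[
|F(x)-F(y)|^2+|b(x)-b(y)|^{\frac{1+a}a}\les(p(x)-p(y))(b(x)-b(y)).
\]
Hence $\int\phi|F-\langle F\rangle_\phi|^2+\int|f|^{(1+a)/a}\les J$. The viscous term in \eqref{U6} is therefore at most the time integral of $\frac12J+C\|\nabla\vu\|_{L^2(O)}^{1+a}L^{3(1-a)/2}$. The last expression sums to $\les L(Q/L)^{(1+a)/2}$.

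Next, $\mathcal R\les\|b\|_{L^2(O)}Y_O\les L^{3/2-3a}(\int_Op)^aY_O$. So the second term in \eqref{U6} sums to
\[
\les RL^{2-3a-3/\gamma}Q^a\mathcal D(s)+L\,(Q/L)^{a+3/\gamma}.
\]
As $a+3/\gamma\le(1+a)/2$, we conclude that $\sum_j\int_\cT J_j\les sX(s)$.

Let $A(s,t)^2=\int_{\partial\Omega}\int_1^2F^2(t,y-rs\vn(y))\,{\rm d}r\,{\rm d}\sigma$, which is comparable to $s^{-1}\int_{\Sigma_s}F^2$. If $|y-y_j|\le L$, both $y-rs\vn(y)$ and $y-2rs\vn(y)$ lie in $\{\phi_{j,s/2}=1\}$. Therefore
\[
|A(s,t)-A(2s,t)|^2\les s^{-1}\sum_jJ_j(t).
\]
On interior balls, $\int\phi F^2\le J+\langle b\rangle_\phi\int\phi p\les J+Q^{1+a}$. This bounds $\iint_{d>s_0}F^2$, and hence $A(s_0,\cdot)$. Now sum the increments of $A$ in $L^2(\cT)$ and let $n\to\infty$.
\end{proof}

Taking $a=1/3$, using \eqref{U1} and summing over the scales, we get
\begin{equation}\label{U8}
\iint_{d<s}p^{4/3}\les Rs^{1-3/\gamma}Q^{4/3}+s^{1/3}Q^{2/3}+Q^{-8}\quad(s\le s_0),\qquad \iint p^{4/3}\le C(Q).
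\end{equation}

\section{Energy flux through the boundary layer}\label{B}

Let $\sigma=10^{-3}$. A number $\alpha\in(0,\frac12]$ of the form $\alpha=C_0^{-1}\mu/(\mu+\eta)$ will be fixed in Section \ref{Bp}. We assume
\begin{equation}\label{B1}
\gamma\ge16/(\alpha\sigma),
\end{equation}
which is the hypothesis on $\gamma$ in Theorem \ref{T}. Set
\[
\ell=Q^{-1+\sigma},\qquad L=Q^{-1+6\sigma},\qquad \Lambda=Q^{3/2},\qquad e_*=Q^{1+\sigma}\ell L^2=Q^{-2+14\sigma},
\]
and introduce the weight
\[
\omega=\min\{1,(\hat d/\ell)^\alpha\},\qquad \hat d=d+1/Q,\qquad \|f\|_\omega^2=\iint\omega|f|^2 .
\]
Let $\chi$ be a smooth function, independent of $Q$, with $0\le\chi\le\frac12$. We require that it is supported near the boundary and that $\uB\cdot\vn>0$ on its support. The choice $\chi=0$ is allowed.

\begin{Proposition}\label{PB}
For large $Q$ and dyadic $s\ge R^{-2}$,
\begin{equation}\label{B2}
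\|Y\|_\omega^2\les\frac QR,\qquad \frac1s\iint_{d<2s}\big[\vr|\vu|^2+\kappa'(d/s)\chi p\big]\les s^{1/2}Q .
\end{equation}
\end{Proposition}

Until the last step of the proof we use the cells of size $L$. We write $Y_j=Y_{B_j}$, so that $\sum_j\int_\cT Y_j^2\les Q$. Note that $RL^{-3/\gamma}\le Q^{4/\gamma}$, and that
\begin{equation}\label{B3}
\|\nabla\vU\|_\omega^2+\|\vU/\hat d\|_\omega^2\les Q^{1-\alpha\sigma},\qquad \iint_{d<\ell}\big(|\vu|^2+|\vv|^2\big)\les\ell^2Q .
\end{equation}
Since $\omega(r)r^{-\alpha}$ is non--increasing, $\int_r^\infty\omega(s)s^{-2}{\rm d}s\le2\omega(r)/r$. Integration by parts along the normals gives the weighted Hardy inequality
\begin{equation}\label{B4}
\iint_{d<s_0}\omega|\vv|^2/d^2\le C_0\|\nabla\vv\|_\omega^2 .
\end{equation}

\subsection{Oscillation of the pressure}

Let $q=T_\Lambda(p)$, and define the local reference pressure
\[
\Pi_j(t)=1+\langle q\rangle_{\phi_{j,L/2}} .
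\]
By \eqref{U2},
\begin{equation}\label{B5}
L^2\sum_j\int_\cT\Pi_j\les Q .
\end{equation}

\begin{Lemma}\label{L3}
For $0<s\le L/2$,
\begin{equation}\label{B6}
\sum_j\iint\phi_{j,s}|q-\Pi_j|^2\le C_0(\mu+\eta)^2\iint_{d>s/2}|\nabla\vu|^2+CQ^{3/4}.
\end{equation}
Moreover,
\begin{equation}\label{B7}
\sum_j\iint_{B(y_j,3L)\cap\{d<\ell\}}\omega|q-\Pi_j|^2\le C_0(\mu+\eta)^2\|\nabla\vu\|_\omega^2+CQ^{3/4}.
\end{equation}
\end{Lemma}

\begin{proof}
Apply Lemma \ref{L1} with $\phi=\phi_{j,s}$, $b=q\les Qp^{1/3}$ and $G=1$. As $0\le T_\Lambda'\le1$,
\[
\|f\|_2^2\le\int\phi|q-\langle q\rangle_\phi|^2\le J .
\]
Since $|\nabla\phi|\les1/d$ and $\|\nabla\phi\|_1\les L^2$, we have $\mathcal R\les\Lambda L^{3/2}Y_j$. So the second term in \eqref{U6} sums to $\les Q^{4/\gamma}\Lambda L^2Q\le Q^{3/4}$. Finally, $\phi_{j,L/2}\le\phi$ and $\int\phi\le C_0\int\phi_{j,L/2}$. Thus $\langle q\rangle_\phi$ can be replaced by $\Pi_j$, which gives \eqref{B6}.

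For \eqref{B7}, write $\omega(d)=\omega(0)+\int_0^\ell1_{\{d>r\}}\omega'(r)\,{\rm d}r$. Use \eqref{B6} with $s\to0$ and with $s=r/2$, and note that $\omega(4d)\le2\omega(d)$.
\end{proof}

\subsection{Good and bad times}

Let $\tilde\psi_j=1-\kappa(|x-y_j|/L-1)$. On $\{d\le L\}$ the functions $\psi_j=\tilde\psi_j^6/\sum_i\tilde\psi_i^6$ form a partition of unity, with $\psi_j$ supported in $B(y_j,3L)$. Put
\[
\theta=(1-\omega)^6,\qquad \zeta_j=(1-\chi)\theta\psi_j .
\]
Then $\zeta_j$ is supported in $\{d<\ell\}$, $\int_\Omega\zeta_j\simeq\ell L^2$, and
\begin{equation}\label{B8}
|\partial_t\zeta_j|\les\zeta_j,\qquad |\nabla\zeta_j|\les Q\zeta_j^{5/6},\qquad |\nabla\zeta_j|\le6\alpha\psi_j\,\omega/\hat d+C/L .
\end{equation}
Let $h(\vr)=P'(\vr)$ be the enthalpy, and let $h_j=h(\Pi_j^{1/\gamma})$. Considering the cases $p\ge\Pi_j$ and $p<\Pi_j$ separately, we find
\begin{equation}\label{B9}
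\vr\,|h(\vr)-h_j|\le2|p-\Pi_j|\le2|q-\Pi_j|+2p1_{\{p>\Lambda\}} .
\end{equation}
Choose $C_2$ so that $h_j\vr\le\frac12P+(C_2-1)\Pi_j$, and define the energy of a cell by
\[
e_j=\int_\Omega\zeta_j\cE-\mathcal K_j,\qquad \mathcal K_j=\int_\Omega\zeta_j(h_j\vr-C_2\Pi_j).
\]
Then $e_j\simeq\int_\Omega\zeta_j(\cE+\Pi_j)$. We call the times in $G_j=\{t:\ e_j(t)\le e_*\}$ \emph{good}. For $t\in G_j$,
\begin{equation}\label{B10}
\int_\Omega\zeta_j(\vr|\vv|^2+p)\les e_*,\qquad \Pi_j\les Q^{1+\sigma},\qquad \int_\Omega\zeta_j\vr\les Q^{2/\gamma}\ell L^2 .
\end{equation}
By \eqref{U2}, \eqref{U5} and \eqref{B5}, $\sum_j\int_\cT e_j\les\ell Q$. So bad times are rare: $L^2\sum_j|\cT\setminus G_j|\les Q^{-\sigma}$. Consequently
\begin{equation}\label{B11}
\big|\mathcal Z\cap\{d<2/Q\}\big|\les Q^{-1-\sigma},\qquad\text{where }\ \mathcal Z=\bigcup_j(\cT\setminus G_j)\times B_j .
\end{equation}

\begin{Lemma}\label{L4}
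We have $\displaystyle\sum_j\int_{G_j}\int_{\{p>\Lambda\}}\zeta_jp^{4/3}\les Q^{5/16+7\sigma}$.
\end{Lemma}

\begin{proof}
Let $\ell_0=Q^{-17/16}$. By \eqref{U8}, the region $d<2\ell_0$ contributes $\les Q^{5/16}$. For the rest, take $\phi=\theta\psi_j\kappa(d/\ell_0)$, so that $|\nabla\phi|\les\sqrt\phi/\ell_0$. Put
\[
\beta=\kappa(4p/\Lambda)^2,\qquad b=\beta\,T_n(p)^{1/3}\quad(n\ge\Lambda),\qquad m(t)=\int_\Omega\phi\beta .
\]
By \eqref{B10}, $m\le m_0:=Ce_*/\Lambda$ on $G_j$. We apply Lemma \ref{L1} on $O_{j,\ell_0}$ with $G=1-\kappa(m/m_0)$, which equals $1$ on $G_j$.

Let $Z_j=Y_j+\ell_0^{-1}\|\vu\|_{L^2(B_j\cap\{d<\ell\})}$. By \eqref{B3}, $\sum_j\int_\cT Z_j^2\les(\ell/\ell_0)^2Q$. We have $\beta+\vr\beta'\les\sqrt\beta$ and $b+\vr b'\les\sqrt\beta\,p^{1/3}$. When $m\le2m_0$, H\"older's inequality and $\int_\Omega p\les Q$ therefore give
\[
|m'|\les m_0^{1/2}Z_j,\qquad \mathcal R\les Q^{1/3}m_0^{1/6}Z_j,\qquad \|\phi b\|_1\les Q^{1/3}m_0^{2/3}.
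\]
As a function of $p$, $b$ has Lipschitz constant $C\Lambda^{-2/3}$, so $\|f\|_2^2\les\Lambda^{-2/3}J$. Now \eqref{U6} yields
\[
\sum_j\int_{G_j}J_j\les\Lambda^{-2/3}Q+Q^{4/\gamma}L^{1/2}Q^{1/3}m_0^{1/6}\frac\ell{\ell_0}Q+1\les Q^{5/16+7\sigma}.
\]
On $G_j$, the set $\{p\le\Lambda/2\}$ carries at least half of the measure $\phi\,{\rm d}x$, because $m_0\ll\ell L^2$. Restricting the double integral in $J_j$ to $p(x)>\Lambda$ and $p(y)\le\Lambda/2$ gives $J_j\gtrsim\int_{\{p>\Lambda\}}\phi pb$. Let $n\to\infty$.
\end{proof}

\subsection{Proof of Proposition \ref{PB}}\label{Bp}

\emph{Step 1: the weighted energy inequality.} Suppose $e$ is bounded and periodic, and $e'\le f\in L^1(\cT)$ in the sense of distributions. Mollification gives $\int_\cT\Theta(e)f\ge0$ for every bounded continuous $\Theta\ge0$. Hence $\int_{\{e>e_*\}}f\ge0$.

By \eqref{F2}, $e_j'\le\cF[\zeta_j]-\mathcal K_j'$. Since $\int_\cT\mathcal K_j'=0$, it follows that
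\[
\int_{\cT\setminus G_j}\cF[\zeta_j]+\int_{G_j}\mathcal K_j'\ge0 .
\]
We sum over $j$ and add \eqref{F2} for $\zeta=1-\sum_j\zeta_j$. The damping and outflow terms have a good sign, the inflow term is bounded, and $\|\mathbf f_U\cdot\vv\|_{L^1}\les Q^{3/4}$ by \eqref{F1} and \eqref{U5}. With $W=1-\sum_j1_{G_j}\zeta_j$ we obtain
\begin{multline}\label{B12}
\iint W\big[\bS(\nabla\vu):\nabla\vv+p\Div\vU\big]\\
\le CQ^{3/4}+\sum_j\int_{G_j}\Big(\mathcal K_j'-\int_\Omega\big[\cE\partial_t\zeta_j+\mathbf q\cdot\nabla\zeta_j\big]\Big).
\end{multline}
The point is that no time derivative of $1_{G_j}$ appears.

\emph{Step 2: the left--hand side.} We have $W=\chi+W_1$ with $\frac12\omega\le W_1\le6\omega+1_{\mathcal Z}$. Also $\bS(\nabla\vu):\nabla\vv\ge\frac\mu2|\nabla\vu|^2-C|\nabla\vU|^2$. So the left--hand side of \eqref{B12} is at least
\[
\frac\mu4\|\nabla\vu\|_\omega^2+\mathcal W-C\iint_{d<2/Q}(\omega+1_{\mathcal Z})(Q^2+Qp),\qquad
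\mathcal W=\iint\chi\big(p\mathbb I-\bS(\nabla\vu)\big):\nabla\vU .
\]
By \eqref{U2}, the part of the last integral containing $\omega$ is $\les Q^{1-\alpha\sigma}$. By \eqref{U8} and \eqref{B11}, the part over $\mathcal Z$ is
\[
\les Q^{1-\sigma}+Q\big(Q^{1/3+4/\gamma}\big)^{3/4}Q^{-(1+\sigma)/4}\les Q^{1-\sigma/4+3/\gamma}.
\]
Both are $\les Q/R$ by \eqref{B1}.

\emph{Step 3: the right--hand side.} We compute $\mathcal K_j'$ from \eqref{A1} and use $P+p=\vr h(\vr)$. On $G_j$, the expression in parentheses in \eqref{B12} is at most
\begin{multline}\label{B13}
Ce_*+CL^2h_j+CQ^{2/\gamma}\ell L^2|\Pi_j'|\\
+\int_\Omega|\nabla\zeta_j|\Big[\vr|h(\vr)-h_j||\vu|+|\bS(\nabla\vu)||\vv|+\tfrac12\vr|\vv|^2|\vu|+p|\vU|\Big].
\end{multline}
Here $Ce_*$ accounts for the terms with $\partial_t\zeta_j$ and $\lambda$. The term $CL^2h_j$ is the enthalpy flux through $\Gamma_{\rm in}$; the flux through $\Gamma_{\rm out}$ has a good sign. The third term comes from \eqref{B10} and $|h_j'|\le|\Pi_j'|$. We integrate \eqref{B13} over $G_j$ and sum over $j$.

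The first term gives $\les e_*L^{-2}=Q^{2\sigma}$. By H\"older's inequality and \eqref{B5}, the second gives $\les Q^{1-1/\gamma}=Q/R$. For the third, Lemma \ref{L1} with $\phi=\phi_{j,L/2}$ shows
\[
|\Pi_j'|\les L^{-3}Y_j\big(\|\sqrt\phi\,(q-\Pi_j)\|_2+L^{3/2}\Pi_j\big).
\]
By \eqref{B6} and \eqref{B10}, its contribution is
\[
\les Q^{2/\gamma}\frac\ell L\big(Q+Q^{3/2+\sigma}L^{1/2}\big)\les Q^{1-\sigma+2/\gamma}.
\]
By \eqref{B8} and \eqref{U2}, the term $p|\vU|$ gives $\les Q^{1-\alpha\sigma}$. By \eqref{B8}, \eqref{B10} and \eqref{U3}, the cubic term gives
\[
\les Qe_*^{1/2}\sum_j\int_\cT\|\vr\|_{L^3(B_j)}^{1/2}Y_j^2\les Q^{1/2+10\sigma+2/\gamma}.
\]
We split the remaining pressure term by \eqref{B9}. For its part with $p>\Lambda$,
\[
\int_{\{p>\Lambda\}}|\nabla\zeta_j|\,p|\vu|\les Q\,Y_j\Big(\int_\Omega\zeta_jp\Big)^{1/3}\Big(\int_{\{p>\Lambda\}}\zeta_jp^{4/3}\Big)^{1/2}.
\]
By Lemma \ref{L4} this sums to $\les Q^{3/2}e_*^{1/3}Q^{5/32+7\sigma/2}\le Q^{95/96+9\sigma}\le Q^{1-\sigma}$.

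It remains to estimate $|\nabla\zeta_j|\big(2|q-\Pi_j||\vu|+|\bS||\vv|\big)$, for which we use the last bound in \eqref{B8}. By \eqref{B3} and \eqref{B6}, the part with $C/L$ gives $\les(\ell/L)Q=Q^{1-5\sigma}$. By \eqref{B3}, \eqref{B4} and \eqref{B7}, the part with $6\alpha\psi_j\omega/\hat d$ gives at most
\[
C_0\alpha(\mu+\eta)\|\nabla\vu\|_\omega^2+CQ^{1-\alpha\sigma}.
\]
We now fix $\alpha$ so that $C_0\alpha(\mu+\eta)\le\mu/8$. All the other errors are $\les Q/R$ by \eqref{B1}. We have shown
\begin{equation}\label{B14}
\frac\mu8\|\nabla\vu\|_\omega^2+\mathcal W\le C\frac QR .
\end{equation}

\emph{Step 4: conclusion.} For $\chi=0$, \eqref{B14} gives the first bound in \eqref{B2}, by \eqref{B3}, \eqref{B4} and Poincar\'e's inequality in the interior. In particular, $\mathcal D(s)\les Q/R$ for $s\ge Q^{-1/2}$. Using \eqref{U4} on these scales and \eqref{U5} below them, we obtain the bound on $\vr|\vu|^2$ in \eqref{B2}.

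For general $\chi$, test \eqref{A2} with $\chi(\vU-\vU_s)$, which vanishes on the boundary. We have $\Div\vU_s=s^{-1}\kappa'(d/s)\uB\cdot\vn+O(1)1_{\{d<2s\}}$. By \eqref{U2} and \eqref{U5},
\[
\frac1s\iint\kappa'(d/s)\chi p\,\uB\cdot\vn\le\mathcal W+C\Big(sQ+\frac1s\iint_{d<2s}\vr|\vu|^2+Q^{3/4}\Big).
\]
Since $\mathcal W\le CQ/R\le Cs^{1/2}Q$, the proof is complete.\qed

\medskip
We insert the improved bound on $\mathcal D$ into Lemma \ref{L2} with $a=1/4$. This gives
\begin{equation}\label{B15}
\iint_{d>s_0}p^{5/4}+\int_\cT\sup_{s\ge R^{-2}}\frac1s\int_{\Sigma_s}p^{5/4}\les Q^{5/4}.
\end{equation}

\section{Asymptotic limit}\label{L}

\begin{Proposition}\label{PL}
Assume \eqref{R4} and \eqref{B1}. If $Q$ is large enough, then $\lambda=0$ in Proposition \ref{PF}, for all $\delta\le Q^{-10k}$.
\end{Proposition}

Suppose not. By \eqref{F3}, there is a sequence of solutions with $Q=Q_n\to\infty$ and $E\ge c_1Q$ a.e. By \eqref{R4}, we may choose $\chi$ equal to $\frac12$ near $(t_0,x_0)$.

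\subsection{Limit $Q\to\infty$}

Let $s$ run over the dyadic numbers in $[R^{-2},s_0]$, and put
\begin{align*}
H_n(t)={}&\frac RQ\int_\Omega\omega Y^2+Q^{-5/4}\Big(\int_{d>s_0}p^{5/4}+\sup_s\frac1s\int_{\Sigma_s}p^{5/4}\Big)\\
&+\frac1Q\sum_s\int_{d<2s}\Big[s^{-3/4}p+s^{-5/4}\big(\vr|\vu|^2+\kappa'(d/s)\chi p\big)\Big].
\end{align*}
By \eqref{U2}, \eqref{B2} and \eqref{B15}, $\int_\cT H_n\les1$. The Hardy--Littlewood maximal inequality provides times $t_n$, in a fixed small neighborhood of $t_0$, such that
\begin{equation}\label{L1e}
\frac1{2r}\int_{t_n-r}^{t_n+r}H_n\les1\qquad\text{for all }r>0 .
\end{equation}
With $c_n=(Q/R)^{1/2}$, define on $\mathbb R\times\Omega$
\[
\tilde\vr_n(\tau,x)=R^{-1}\vr(t_n+\tau/c_n,x),\qquad \tilde\vu_n(\tau,x)=c_n^{-1}\vu(t_n+\tau/c_n,x).
\]
These functions have bounded energy. They solve the same system, with the viscosity divided by $Rc_n$, the damping by $c_n$, and $\vg$ by $c_n^2$. The terms containing $\delta\le Q^{-10k}$ tend to zero by \eqref{F1}.

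By \eqref{L1e}, $\tilde\vu_n$ is bounded in $L^2_{\rm loc}(\mathbb R;W^{1,2}_{\rm loc}(\Omega))$, and $\tilde\vr_n^\gamma$ in $L^{5/4}_{\rm loc}(\mathbb R\times\Omega)$. Denote the weak limits of a subsequence of $[\tilde\vr_n,\tilde\vu_n]$ by $[\vr,\vw]$. As usual, the equations give the weak convergence of the momentum and of the convective term. The identity \eqref{F5} holds with zero right--hand side, because the viscosity vanishes. So the densities converge strongly, and with $p=\vr^\gamma$,
\begin{equation}\label{L2e}
\partial_\tau\vr+\Div(\vr\vw)=0,\qquad \partial_\tau(\vr\vw)+\Div(\vr\vw\otimes\vw)+\nabla p=0\quad\text{in }\mathcal D'(\mathbb R\times\Omega).
\end{equation}
The sum over $s$ in $H_n$ prevents the energy from concentrating at the boundary. Hence
\begin{equation}\label{L3e}
0<c\le\int_\Omega(\vr|\vw|^2+p)\le C\quad\text{for a.a. }\tau\in\mathbb R .
\end{equation}
Moreover, for every bounded interval $I$ and all dyadic $s$,
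\begin{gather}
|\nabla\vw|+|\vw|/d\in L^2(I\times\Omega),\qquad \frac1s\int_I\int_{\Sigma_s}p^{5/4}\le C(I),\label{L4e}\\
\frac1s\int_I\int_{\Sigma_s}\vr|\vw|^2+\frac1s\int_I\int_{\Omega\cap B(x_0,r_0)}\kappa'(d/s)\,p\le C(I)s^{1/4},\label{L5e}
\end{gather}
with some fixed $r_0>0$. In the next two subsections, $\iint$ refers to $\mathbb R\times\Omega$.

\subsection{Renormalized momentum equation}

The density in \eqref{L2e} may be unbounded, so Hardy's inequality does not control $\vr|\vw|^2/d^2$. We remove this difficulty by multiplying the momentum equation by a function of the pressure. Commutator estimates of a similar kind were used for energy conservation in \cite{FGSW}.

\begin{Lemma}\label{L5}
Let $G\in C_c^\infty[0,\infty)$ and $\mathcal G(p)=\int_0^pG$. For all $\Phi\in C_c^1(\mathbb R\times\Omega;\mathbb R^N)$,
\begin{equation}\label{L6e}
\iint\Big[\mathcal G(p)\Div\Phi+\vr G(p)\,\vw\cdot(\partial_\tau\Phi+\vw\cdot\nabla\Phi)-\gamma\vr pG'(p)\Div\vw\ \vw\cdot\Phi\Big]=0 .
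\end{equation}
\end{Lemma}

\begin{proof}
Choose $\Lambda$ with ${\rm supp}\,G\subset[0,\Lambda/2]$, and let $q=T_\Lambda(p)$, regarded as a function of $\vr$. Let $\Theta\ge0$ be a radial mollifier, and write $f_s=\Theta_s*f$, with convolution in $x$. All convergences below are local, as $s\to0$. Note that $\vr\vw\in L^2_{\rm loc}$.

\emph{Step 1.} We claim that for $0\le\phi\in C_c^\infty(\mathbb R\times\Omega)$,
\begin{equation}\label{L7e}
\iint\phi(\tau,x)\int\Theta_s(x-y)\big(p(x)-p(y)\big)\big(q(x)-q(y)\big)\,{\rm d}y=o(s).
\end{equation}
The field $K=\nabla\Delta^{-1}(\delta_0-\Theta)$ is odd and compactly supported, and $|K|+|x||\nabla K|\les|x|^{1-N}$. Put $K^s=s^{1-N}K(\cdot/s)$, so that $\Div K^s*q=q-q_s$. Since $\int K=0$, we have $s^{-1}K^s*f\to0$ in $L^r$ for $f\in L^r$, $r<\infty$. The renormalized equation of continuity gives
\[
(\partial_\tau+\vw\cdot\nabla)K^s*q=K^s*\big((q-\vr q')\Div\vw\big)+\int\big((\vw(x)-\vw(x-sy))\cdot\nabla\big)K(y)\,q(x-sy)\,{\rm d}y .
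\]
Divided by $s$, the last integral converges in $L^2$ to $q(x)\int((y\cdot\nabla\vw(x))\cdot\nabla)K(y)\,{\rm d}y$. This vanishes because the integrand is odd. So the whole expression is $o(s)$ in $L^2$.

Testing the momentum equation with $\phi K^s*q$, we get $\iint\phi p(q-q_s)=o(s)$. Symmetrize this integral in $x$ and $y$. The term containing $\phi(x)-\phi(y)$ is $o(s)$, since $q$ is bounded and its increments tend to zero in measure. This proves \eqref{L7e}.

\emph{Step 2.} Test the mollified momentum equation with $G(q_s)\Phi$. The pressure term equals
\[
\iint\mathcal G(q_s)\Div\Phi+\iint(p-q)_s\Div\big(G(q_s)\Phi\big).
\]
The first integral tends to $\iint\mathcal G(p)\Div\Phi$. The second is bounded by $Cs^{-1}$ times the integral of $(p-q)_s$ over ${\rm supp}\,\Phi\cap\{q_s\le\Lambda/2\}$. If $q_s(x)\le\Lambda/2$, the set $\{q<\frac34\Lambda\}$ has measure at least $1/3$ with respect to $\Theta_s(x-y')\,{\rm d}y'$. At such $x$ we therefore have, for all $y$,
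\[
(p-q)(y)\le C\int\Theta_s(x-y')\big(p(y)-p(y')\big)\big(q(y)-q(y')\big)\,{\rm d}y' .
\]
By \eqref{L7e} for the mollifier $\Theta*\Theta$, the second integral tends to zero.

The inertial terms in which the derivative falls on $\Phi$ converge directly. The others add up to
\[
\iint G'(q_s)\,\Phi\cdot\Big[(\vr\vw)_s(\partial_\tau q_s+\vw\cdot\nabla q_s)+\big((\vr\vw\otimes\vw)_s-(\vr\vw)_s\otimes\vw\big)\nabla q_s\Big].
\]
By the commutator lemma \cite{DL}, $\partial_\tau q_s+\vw\cdot\nabla q_s\to-\vr q'\Div\vw$ in $L^2$. The family $s^{-1}((\vr\vw\otimes\vw)_s-(\vr\vw)_s\otimes\vw)$ converges in $L^1$, while $s\nabla q_s$ is bounded and tends to zero in measure. Finally, $G'(q)\vr q'=\gamma pG'(p)$. This gives \eqref{L6e}.
\end{proof}

\subsection{Proof of Proposition \ref{PL}}

For $y\in\partial\Omega$, put
\[
\pi_s(\tau,y)=\int_1^2\kappa'(r)\,p(\tau,y-rs\vn(y))\,{\rm d}r .
\]
By \eqref{L4e}, $\pi_s\to\pi\ge0$ weakly in $L^{5/4}_{\rm loc}(\mathbb R\times\partial\Omega)$ along a sequence of dyadic $s\to0$.

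Let $\mathbf a$ be a $C^1$ tangent field on $\partial\Omega$, and let $\psi\in C_c^\infty(\mathbb R)$. In \eqref{L6e} take
\[
\Phi=\psi(\tau)\,s^{-1}\kappa'(d/s)\,\mathbf a(y(x)),\qquad G(p)=1-\kappa(p/\Lambda).
\]
Since $\mathbf a(y(x))\cdot\nabla d=0$, we have $\Div\Phi=\psi s^{-1}\kappa'(d/s)(\Div_{\partial\Omega}\mathbf a+O(s))$. The coefficients $\vr G(p)$ and $\vr pG'(p)$ are bounded. So the terms containing $\vw$ are at most
\[
C(\Lambda)\int_{{\rm supp}\,\psi}\int_{\Sigma_s}\Big(\frac{|\vw|}d+\frac{|\vw|^2}{d^2}+|\nabla\vw|^2\Big),
\]
which tends to zero with $s$. Also, $0\le p-\mathcal G(p)\le\Lambda^{-1/4}p^{5/4}$. Letting $s\to0$ and then $\Lambda\to\infty$, we infer from \eqref{L4e} that
\[
\int_{\mathbb R}\int_{\partial\Omega}\psi\,\pi\Div_{\partial\Omega}\mathbf a=0 .
\]
Thus, on each component of $\partial\Omega$, $\pi$ is a function of $\tau$ only. By \eqref{L5e} it vanishes near $x_0$, and hence on all of $\Gamma_0$.

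Now test \eqref{L2e} with $\psi(\tau)\kappa(d/s)x$, where $\psi\ge0$, and let $s\to0$. By \eqref{L5e},
\[
\iint\psi\,(\vr|\vw|^2+Np)+\iint\psi'\,\vr\vw\cdot x=\int_{\mathbb R}\int_{\partial\Omega}\psi\,\pi\,y\cdot\vn\le0 .
\]
The inequality holds because, on an inner component, $\int y\cdot\vn$ is $-N$ times the volume of the enclosed hole. By \eqref{L3e}, we get $c\int\psi\le C\int|\psi'|$ for all $0\le\psi\in C_c^\infty(\mathbb R)$. This is impossible, as one sees by dilating $\psi$. Proposition \ref{PL} is proved.\qed

\subsection{Limit $\delta\to0$}

Fix $Q$ as in Proposition \ref{PL}, so that $\lambda=0$, and let $\delta\to0$. The bounds \eqref{F1} are uniform, and $p$ is bounded in $L^{4/3}(\cT\times\Omega)$ by \eqref{U8}. The term $\delta\vz$ tends to zero in $L^\infty(\cT;L^2)$, and $\delta|\vz|^{k-1}$ tends to zero in $L^{k'}$.

By the equations and their renormalized form, $\vr$, $\vr^2$, $\vr\log\vr$ and $\vr\vu+\delta\vz$ converge weakly, uniformly in time. Their products with $\vu$ therefore converge to the products of the limits. Each approximate solution satisfies \eqref{F6} without the bar, with $C(Q)$ independent of $\delta$. So \eqref{F5} and \eqref{F6} hold for the limit, and the argument of Section \ref{Feps} gives strong convergence of the densities.

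We define $\vr_\Gamma$ on $\Gamma_{\rm out}$ as the weak limit of the boundary densities. Then \eqref{R2} and the momentum equation hold. Finally, we take $\vU=\uB$ and $\zeta=\psi(t)$ in \eqref{F2}, drop the non--negative friction term, and use lower semicontinuity. This gives \eqref{R3} and proves Theorem \ref{T}.\qed

\section{Concluding remarks}\label{C}

The theorem shows that polynomial growth of the pressure suffices, but its threshold is very large and does not cover the adiabatic exponents of real gases. The losses come from the small Hardy exponent $\alpha$ and from the estimate of concentrated pressure in Lemma \ref{L4}. Heuristically, the energy flux drops to $Q/R$ at distance $R/Q$ from the inlet, while inertia is negligible up to distance $(RQ)^{-1/2}$. This suggests $\gamma>3$ as the natural limit of the method. We have not been able to prove existence in that range.

The position of the outlet is used only in the virial identity. If fluid leaves only through inner components of the boundary, the argument does not exclude a rotating limit flow that presses on $\Gamma_0$. This is the obstruction known from Leray's flux problem, and that case remains open.

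\end{document}
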